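\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\Y{\mathcal Y}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Critical exponents on analytic sets]{Critical exponents for $L^p$ spectral synthesis on analytic sets and the Christ--Mockenhaupt condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the range of $p$ for which a real analytic set supports a nonzero distribution with Fourier transform in $L^p(\R^n)$, with no assumption on curvature or singularities. We prove that whenever such a distribution exists, a smooth density on some analytic submanifold does strictly better. For compact analytic sets and algebraic varieties, the critical exponent is therefore rational or infinite, and uniqueness holds at the endpoint. This gives a sharp $L^p$ growth theorem of Agmon--H\"ormander type for every constant-coefficient equation.

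We then answer a question of Deodhar on the Agranovsky--Narayanan exponent $2n/d$. The Christ--Mockenhaupt condition is necessary for an analytic manifold to attain this exponent, and it is sufficient when $n=2d$. In every codimension at least four, it is not sufficient. Finally, we show that the extremal densities may live only on a proper submanifold, and that the main theorem fails for $C^\infty$ manifolds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the exponents $p$ for which a given set $X\subset\R^n$ contains the Fourier support of a nonzero function in $L^p(\R^n)$. When it does, we say that $X$ \emph{carries} $L^p$. The critical exponent $p_c(X)$ is the infimum of such $p\in[2,\infty)$, with $\inf\emptyset=\infty$. Agranovsky and Narayanan \cite{AN} proved that a $C^1$ manifold of dimension $0<d<n$ does not carry $L^p$ for $p\le 2n/d$. Deodhar \cite{De} improved this bound in high codimension and asked which geometric information determines $p_c$.

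Upper bounds for $p_c$ come from examples, and the usual example is the Fourier transform of a smooth density. Can a rough distribution do better? We show that on an analytic set it cannot, even at the critical exponent. Write $\Lambda(R)=\{x:R\le|x|\le2R\}$. Locally subanalytic sets, defined in Section~\ref{s:not}, include all real analytic varieties and submanifolds.

\begin{theorem}\label{t:main}
Let $X\subset\R^n$ be locally subanalytic with empty interior, let $2\le p<\infty$, and let $\sigma\in\R$. Suppose that $0\ne u\in\mathcal S'\cap L^p_{\rm loc}$, that $\supp\widehat u\subseteq X$, and that
\[
\|u\|_{L^p(\Lambda(R))}=o(R^\sigma)\qquad(R\to\infty).
\]
Then there are $\eps>0$ and a nonempty analytic submanifold $N\subseteq X$ such that every smooth compactly supported density $\mu$ on $N$ satisfies
\[
\|\widehat\mu\|_{L^p(\Lambda(R))}=O(R^{\sigma-\eps}).
\]
\end{theorem}

\begin{remark}
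The submanifold $N$ may have smaller dimension than $X$, and may be a point. Lower-dimensional submanifolds are needed even when $X$ is the graph of a polynomial map; see Theorem~\ref{t:ex}.
\end{remark}

The gain of $\eps$ settles the endpoint question for all these sets.

\begin{corollary}\label{c:open}
Let $X$ be as above and $2\le p<\infty$. If $X$ carries $L^p$, then some nonzero smooth density $\mu\ge0$ on an analytic submanifold of $X$ has $\widehat\mu\in L^{p_1}$ with $2<p_1<p$. In particular, if $p_c(X)<\infty$, then $X$ does not carry $L^{p_c(X)}$.
\end{corollary}

\begin{proof}
Since $X$ has measure zero, $p>2$. Take $\sigma=0$ in Theorem~\ref{t:main}. By H\"older's inequality, $\|\widehat\mu\|_{L^{p_1}(\Lambda(R))}\lesssim R^{n/p_1-n/p-\eps}$. This is summable over dyadic $R$ when $p_1$ is close to $p$.
\end{proof}

\subsection{History and Motivation}
For $p=2$, Agmon and H\"ormander \cite{AH,Ho} showed that the least possible growth of $u$ depends only on the dimension of its Fourier support. For $p>2$ curvature enters, and sharp results have been obtained one class at a time. Guo \cite{Guo} treated hypersurfaces of constant relative nullity, and Guo, Iosevich, Zhang and Zorin-Kranich \cite{GIZZ} treated the moment curve. Bi and Sun \cite{BS} gave a lower bound for Parsell--Vinogradov manifolds and showed that it is sharp in dimension two and in degree two. Cao and Pham \cite{CP} considered fractal subsets of manifolds of finite type.

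The closest work to ours is \cite{De}, which builds on the Fourier ratio method of \cite{DI}. It gives upper and lower bounds for quadratic manifolds and for manifolds of constant relative nullity, and the exact exponent for quadratic manifolds of codimension two. In all these works, the test functions are made from an explicit description of the geometry. Here they are made from the Fourier transform of a bump on the manifold, and subanalytic geometry supplies their regularity.

Some restriction on $X$ is necessary. Lev and Olevskii \cite[Theorem~2]{LO} found, for each $p>2$, a compact subset of the circle that supports a nonzero distribution with Fourier coefficients in $\ell^p$, but no such measure. This is the Piatetski-Shapiro phenomenon. Corollary~\ref{c:open} says that it does not occur on analytic sets.

\subsection{Critical exponents for spectral synthesis}
We obtain more for globally subanalytic sets, such as compact analytic sets and real algebraic varieties.

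\begin{theorem}\label{t:tau}
Let $X\subset\R^n$ be a nonempty globally subanalytic set with empty interior. There is a continuous function $\tau_X$ on $[2,\infty)$, equal on each of finitely many intervals to $A/p-B$ with $A,B\in\mathbb Q$, such that the following hold for each $p$.
\begin{enumerate}
\item[(i)] If $u\in\mathcal S'\cap L^p_{\rm loc}$, $\supp\widehat u\subseteq X$ and $\|u\|_{L^p(\Lambda(R))}=o(R^{\tau_X(p)})$, then $u\equiv0$.
\item[(ii)] Some nonzero smooth density $\mu$ on an analytic submanifold of $X$ satisfies $\|\widehat\mu\|_{L^p(\Lambda(R))}=O(R^{\tau_X(p)+\eps})$ for all $\eps>0$.
\end{enumerate}
Consequently,
\[
\boxed{p_c(X)\in\mathbb Q\cup\{\infty\},\qquad X\text{ carries }L^p\iff p>p_c(X).}
\]
As $X$ ranges over a subanalytic family, only finitely many functions $\tau_X$ occur.
\end{theorem}

We do not give a closed formula for $\tau_X$. Its coefficients are read from a resolution of the non-oscillatory integral \eqref{e:energy}. The next theorem shows that both the passage to submanifolds and the analyticity are essential.

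\begin{theorem}\label{t:ex}
\leavevmode
\begin{enumerate}
\item[(i)] There is a polynomial graph $M\subset\R^{31}$ of dimension $21$ with $p_c(M)=25/8$ and the following property. For $2\le p\le23/7$, every $u\in L^p$ with $\supp\widehat u\subseteq M$ has Fourier support in a fixed hypersurface of $M$.
\item[(ii)] For each compact $K\subset\R$ there is a $C^\infty$ graph $M_K\subset\R^{29}$ with the following property. For $25/8<p\le7/2$, the manifold $M_K$ supports a nonzero distribution (respectively, measure) with Fourier transform in $L^p$ if and only if $K$ does.
\end{enumerate}
In particular, a $C^\infty$ manifold can exhibit the Piatetski-Shapiro phenomenon, and its critical exponent can be irrational.
\end{theorem}

\subsection{Fourier restriction and the Christ--Mockenhaupt condition}
Write a $d$-dimensional manifold locally as the graph of $\Phi:U\to\R^m$, where $m=n-d$, and put $H_x(\theta)=D^2(\theta\cdot\Phi)(x)$. The condition of Christ \cite{Ch} and Mockenhaupt \cite{Mo} holds at $x$ if
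\begin{equation}\tag{CM}
\int_{|\theta|<1}|\det H_x(\theta)|^{-\gamma}\,d\theta<\infty\qquad\text{for all }0<\gamma<m/d.
\end{equation}
By homogeneity, one may integrate over the unit sphere instead. For quadratic manifolds, Cao, Li, Miao and Pang proved that (CM) is equivalent to $L^p$ integrability of the Gaussian-weighted extension for all $p>2n/d$; see the account in \cite[\S1.3]{De}. Deodhar \cite[\S3.2]{De} asked whether (CM) characterizes the equality $p_c(M)=2n/d$ in general, and proved a necessity result in codimension two. The answer is as follows.

\begin{theorem}\label{t:CM}
Let $M\subset\R^n$ be a real analytic submanifold of dimension $0<d<n$.
\begin{enumerate}
\item[(i)] There is $\eps_n>0$, depending only on $n$, such that if $p_c(M)<2n/d+\eps_n$, then {\rm(CM)} holds on a nonempty open subset of $M$.
\item[(ii)] If $n=2d$ and {\rm(CM)} holds on a nonempty open subset of $M$, then $p_c(M)=4$.
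\item[(iii)] For each $m\ge4$ there is a polynomial graph $M$ of codimension $m$ that satisfies {\rm(CM)} at every point and has $p_c(M)>2n/d$. One example has $d=18$, $n=27$ and $p_c(M)\ge25/8$.
\end{enumerate}
\end{theorem}

On the manifolds in (iii), no extension estimate holds for exponents near $2n/d$, on any patch, although every osculating quadratic manifold satisfies (CM). We do not know whether (CM) is sufficient in codimensions two and three.

At even exponents, uniqueness is the only obstruction to an extension estimate. This follows by the convolution argument used in \cite{Mo}.

\begin{corollary}
Let $X$ be as in Theorem~\ref{t:main} and let $p\ge4$ be an even integer. Then $X$ carries $L^p$ if and only if $\|\widehat{g\mu}\|_p\lesssim\|g\|_{L^r(\mu)}$ for some $r<\infty$ and some nonzero smooth density $\mu\ge0$ on an analytic submanifold of $X$.
\end{corollary}

\begin{proof}
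For one direction take $g\equiv1$. For the other, write $p=2k$. Corollary~\ref{c:open} and the Hausdorff--Young inequality give $\mu^{*k}\in L^s$ for some $2<s<\infty$. Define $r$ by $r's'=2$. Then
\[
\Big|\int\phi\,d(g\mu)^{*k}\Big|\le\|g\|_{L^r(\mu)}^k\Big(\int|\phi|^{r'}d\mu^{*k}\Big)^{1/r'}\lesssim\|g\|_{L^r(\mu)}^k\|\phi\|_2 .
\]
Duality and Plancherel's theorem give the estimate.
\end{proof}

\subsection{$L^p$ uniqueness for PDEs}
The criterion in \cite[\S1.4]{De} gives a range of uniqueness for $P(D)u=0$ in terms of Fourier ratios of strata. Theorem~\ref{t:tau} identifies the sharp range for every operator.

\begin{theorem}\label{t:PDE}
Let $P$ be a nonzero polynomial on $\R^n$ whose real zero set $Z$ is nonempty, and let $2\le p<\infty$. If $u\in\mathcal S'\cap L^p_{\rm loc}$ satisfies
\[
P(D)u=0,\qquad \|u\|_{L^p(\Lambda(R))}=o(R^{\tau_Z(p)}),
\]
then $u\equiv0$. The exponent $\tau_Z(p)$ cannot be increased. A nonzero $L^p$ solution exists exactly when $p>p_c(Z)$. For given $n$ and $\deg P$, the number $p_c(Z)$ lies in a finite subset of $\mathbb Q\cup\{\infty\}$.
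\end{theorem}

\subsection{Outline of the rest of the paper}
Section~\ref{s:not} fixes notation and lists the results from subanalytic geometry that we use. Section~\ref{s:geom} proves Theorems~\ref{t:CM} and~\ref{t:ex}, assuming Theorem~\ref{t:main}. Section~\ref{s:pde} treats differential equations. Theorems~\ref{t:main} and~\ref{t:tau} are proved in Section~\ref{s:proofs}, with three lemmas deferred to Section~\ref{s:lem}.

\section{Notations and definitions}\label{s:not}
\textbf{Conventions:}
We use $\widehat f(\xi)=\int e^{ix\cdot\xi}f(x)\,dx$ and $D=i\partial$. We write $B_r$ for the open ball of radius $r$ about the origin, and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. Densities are compactly supported. The computation of a Gaussian integral gives, for a real quadratic form $q$ with eigenvalues $\lambda_i$ and for $a$ in a bounded subset of $C_c^\infty$,
\begin{equation}\label{e:gauss}
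\|\widehat{ae^{iq}}\|_1\lesssim\prod_i(1+|\lambda_i|)^{1/2}.
\end{equation}

\textbf{Distributions on graphs:}
Put $\Gamma(y)=(y,\Phi(y))$. For a compactly supported distribution $\nu$ in the variable $y$, set
\[
F_\nu(\zeta)=\widehat{\Gamma_*\nu}(\zeta)=\langle\nu,e^{i\zeta\cdot\Gamma}\rangle,\qquad\zeta=(\xi,\eta)\in\R^d\times\R^m .
\]
We identify $\xi$ with $(\xi,0)$, so multiplying $\nu$ by $e^{i\xi\cdot y}$ translates $F_\nu$ by $\xi$.

Let $T\ne0$ be compactly supported in a smooth graph. In the coordinates $(y,y'-\Phi(y))$, it is a finite sum of terms $\nu_\alpha\otimes\partial^\alpha\delta_0$. Take $\alpha$ of maximal order with $\nu_\alpha\ne0$, and multiply $T$ by a cutoff times $(y'-\Phi(y))^\alpha$. The result is $\Gamma_*\nu$ with $\nu\ne0$. We call this the \emph{tangential reduction}; it is used in the same way in \cite{De}.

\textbf{Weighted norms:}
For $R\ge1$ put
\[
\|F\|_{p,R}=\|W_RF\|_p,\qquad W_R(\zeta)=\min\{\langle\zeta\rangle/R,\ R/\langle\zeta\rangle\}^{n+1}.
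\]
Let $|\sigma|\le n$ and $F\in L^p_{\rm loc}$. Summing over dyadic annuli shows that $\|F\|_{L^p(\Lambda(R))}=o(R^\sigma)$ if and only if $\|F\|_{p,R}=o(R^\sigma)$. Also,
\begin{equation}\label{e:mod}
\|F(t\,\cdot+\zeta_0)\|_{p,R}\lesssim t^{-n/p}\max\{t,t^{-1}\}^{n+1}\langle\zeta_0\rangle^{n+1}\|F\|_{p,R}.
\end{equation}
Hence the condition $\|\widehat T\|_{p,R}=o(R^\sigma)$ is preserved by smooth cutoffs and by the tangential reduction.

Suppose that $\|F_\nu\|_{p,R}=o(R^\sigma)$ with $|\sigma|\le n$. Since $F_\nu$ is its own convolution with a Schwartz function, $|F_\nu(\zeta)|\lesssim\langle\zeta\rangle^n$. Thus $\nu$ has order at most $2n$. Fourier inversion and \eqref{e:mod} give, for $g$ supported in a fixed ball,
\begin{equation}\label{e:mult}
\|F_{g\nu}\|_{p,R}\lesssim\|g\|_{C^{3n}}\|F_\nu\|_{p,R}.
\end{equation}

\textbf{Subanalytic sets:}
From now on, \emph{subanalytic} means globally subanalytic, that is, definable in the real field with restricted analytic functions. A set $X$ is \emph{locally subanalytic} if each of its points has a neighborhood $V$ with $X\cap V$ subanalytic. A function is \emph{constructible} if it is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. A family is called subanalytic or constructible if it is so jointly in the variables and the parameters. We use the following results.

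\begin{enumerate}
\item[(S1)] \cite{DM} Subanalytic sets are stable under first-order definitions and have finite analytic cell decompositions, also in families. The frontier $\overline C\setminus C$ has smaller dimension than $C$. The members of a subanalytic family have boundedly many components. A subanalytic function of one variable is polynomially bounded at infinity.
\item[(S2)] \cite{CLR,ClMi1} Absolutely convergent parameter integrals of subanalytic functions are constructible. By \cite{DMM}, the members of a constructible family of functions of one variable have boundedly many intervals of monotonicity.
\item[(S3)] \cite{vdD,LS} Given a subanalytic family of compact subsets of a ball, all of dimension less than $d$, their Hausdorff limits form a subanalytic family of sets of dimension less than $d$.
\item[(S4)] (Parameterized rectilinearization, \cite[Theorem~1.5]{ClMi2}.) Given finitely many subanalytic functions of $(\lambda,\zeta)$, with $\zeta\in\R^n$, their domain splits into finitely many subanalytic pieces. On each piece, either all $\lambda$-fibers are null, or the nonempty fibers are the images of a subanalytic family of analytic diffeomorphisms $\pi_\lambda$ on $V_\lambda\times(0,1)^l$. Here $V_\lambda\subset(0,1)^{n-l}$ is an open cell. In the coordinates $(v,z)$ of this product, each given function, and also $\det D\pi_\lambda$, equals $h(\lambda)z^{J}w_\lambda(v,z)$. The exponent $J\in\mathbb Z^l$ is independent of $\lambda$, and $w_\lambda$ is positive and analytic near $\overline{V_\lambda}\times[0,1]^l$.
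\item[(S5)] (Lebesgue classes, \cite[\S1]{ClMi2}.) For a subanalytic family $f_\lambda$, the sets $\{s>0:f_\lambda\in L^s\}$ are intervals. Only finitely many intervals occur, each for a subanalytic set of $\lambda$.
\end{enumerate}

\section{Geometry of High Codimensional Manifolds}\label{s:geom}
We first study the CM condition and then construct the examples of Theorem~\ref{t:ex}. One consequence of Theorem~\ref{t:main} will be used twice. Suppose that an analytic manifold $M$ of dimension $d$ carries $L^p$ with $(d-1)p<2n$. By \cite{AN}, the submanifold $N$ cannot have dimension less than $d$. Therefore
\begin{equation}\label{e:patch}
\widehat\mu\in L^p\text{ for all smooth densities $\mu$ on some open patch of }M.
\end{equation}

\subsection{Necessity of the CM condition}
\begin{proof}[Proof of Theorem~\ref{t:CM}(i)]
Apply (S5) to $|\det H(\theta)|^{-1}$ on $|\theta|<1$, where $H$ runs over all pencils with $\det H\not\equiv0$. We find $\gamma_1<m/d$ such that (CM) is equivalent to the finiteness of its integral at $\gamma_1$. Moreover, the pencils satisfying (CM) form a subanalytic set. Fix $\gamma>m/d$ so close to $m/d$ that
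\[
\gamma-3(d\gamma-m)>\gamma_1,\qquad (d-1)p<2n,\qquad\text{where }p=2+2\gamma .
\]
This choice depends only on $d$ and $n$, so it suffices to treat the case $p_c(M)<p$.

By \eqref{e:patch}, $F_a\in L^p$ for some $a\in C_c^\infty$ equal to $1$ near a closed ball $\overline U$. As in \cite{De}, we localize at the scale $\delta=R^{-1/3}$. Fix $0\ne\phi\in C_c^\infty(B_1)$ and put $\phi_x(y)=\phi((y-x)/\delta)$. Multiplication by $\phi_x$ acts on $F_a$ as a convolution in $\xi$. Interpolating between its $L^2$ and $L^\infty$ bounds gives, for small $\delta$,
\[
\int_U\|F_{\phi_x}\|_p^p\,dx\lesssim\delta^d\|F_a\|_p^p .
\]
Let $\eta=R\theta$ with $|\theta|<1$. After rescaling, the cubic Taylor remainder of the phase has bounded derivatives. Hence \eqref{e:gauss} and Plancherel's theorem give
\[
\|F_{\phi_x}(\cdot,\eta)\|_1^2\lesssim\delta^{-d}(|\det H_x(\theta)|+\delta),\qquad\|F_{\phi_x}(\cdot,\eta)\|_2^2\approx\delta^d .
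\]
Use $\|f\|_p^p\ge\|f\|_2^{2p-2}\|f\|_1^{2-p}$ and integrate in $x$ and $\eta$. We obtain
\[
\int_U\int_{|\theta|<1}(|\det H_x(\theta)|+\delta)^{-\gamma}\,d\theta\,dx\lesssim\delta^{-3(d\gamma-m)}.
\]
So the set where $|\det H_x(\theta)|\le\delta$ has measure $O(\delta^{\gamma-3(d\gamma-m)})$, and $|\det H_x(\theta)|^{-\gamma_1}$ is integrable in $(x,\theta)$. Thus (CM) holds for almost every $x\in U$. These points form a subanalytic set, which must have interior.
\end{proof}

\subsection{Manifolds of half dimension}
We finish the next proof with the classical bilinear argument; see \cite{Pr}. The new step is to pass from the Hessian to the Jacobian that this argument requires.

\begin{proof}[Proof of Theorem~\ref{t:CM}(ii)]
Let $\Psi$ belong to a subanalytic family of $C^1$ maps between open sets of equal dimension. Its regular fibers have bounded cardinality. By the area formula, the push-forward of Lebesgue measure has a density $\varrho$ with
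\begin{equation}\label{e:area}
\int\varrho^{1+\gamma}\lesssim\int|\det D\Psi|^{-\gamma},
\end{equation}
whenever the right side is finite.

Fix $\gamma<1$ close to $1$. The integral in (CM) is lower semicontinuous in $x$. By Baire's theorem, it is bounded on a ball $U$ whose closure lies in a chart. Put $J(x,y)=D\Phi(x)-D\Phi(y)$, a $d\times d$ matrix. We estimate in two ways the measure of
\[
S_\delta=\{(x,y,\theta)\in U\times U\times B_1:|J(x,y)^T\theta|\le\delta\}.
\]
For fixed $(x,y)$, the singular value decomposition shows that the section has measure $\gtrsim\delta^d/(|\det J|+\delta)$. For fixed $\theta$, let $\varrho_\theta$ be the density associated with $\Psi=\nabla(\theta\cdot\Phi)$ on $U$. Since $\varrho_\theta*1_{B_\delta}\le|U|$, the section has measure
\[
\int\varrho_\theta\,(\varrho_\theta*1_{B_\delta})\lesssim\int\varrho_\theta\,(\varrho_\theta*1_{B_\delta})^\gamma\lesssim\delta^{d\gamma}\int\varrho_\theta^{1+\gamma}.
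\]
By \eqref{e:area}, $|S_\delta|\lesssim\delta^{d\gamma}$. Comparing the two estimates gives $|\{|\det J|\le\delta\}|\lesssim\delta^{1-d(1-\gamma)}$. Hence $|\det J|^{-\gamma'}\in L^1(U\times U)$ for $0<\gamma'<1-d(1-\gamma)$.

For $a\in C_c^\infty(U)$, the function $|F_a|^2$ is the Fourier transform of the push-forward of $a\otimes\bar a$ under $(x,y)\mapsto\Gamma(x)-\Gamma(y)$. This map has Jacobian $\pm\det J$. By \eqref{e:area} and the Hausdorff--Young inequality, $F_a\in L^{2+2/\gamma'}$. Letting $\gamma'\to1$ gives $p_c(M)\le4$. The reverse inequality is \cite{AN}.
\end{proof}

\subsection{CM manifolds with a larger exponent}
The idea is to produce an Airy integral in the variable $|w|^2$ whose parameter is a sum of squares. The integral is then large on a region where its critical points are not real. The Hessian at real points does not detect the size of this region.

\begin{proof}[Proof of Theorem~\ref{t:CM}(iii)]
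Choose $k$ such that $d_0=2k/(m-1)$ is an integer smaller than $k-2$, and such that there are real $k\times k$ matrices $C_1,\dots,C_{m-1}$ with
\[
|C(\theta)w|=|\theta||w|,\qquad C(\theta)=\textstyle\sum_j\theta_jC_j .
\]
By the Hurwitz--Radon theorem, $k=(m-1)2^m$ works for every $m\ge4$. For $m=9$, octonion multiplication allows $k=8$.

Let $d=2k+d_0$, so that $m/d=1/d_0=(m-1)/(2k)$. For $(w,v,z)\in\R^k\times\R^k\times\R^{d_0}$ and $\eta=(\eta_0,\eta_1,\eta')\in\R\times\R\times\R^{m-2}$, define $\Phi$ by
\[
\boxed{\eta\cdot\Phi=\eta_0(|w|^6-|v|^2-|z|^2)+3\eta_1|w|^4+2\langle v,C(\theta)w\rangle,\qquad\theta=(\sqrt3\,\eta_1,\eta').}
\]
Let $M$ be its graph. For $\eta_0\ne0$, completing the square in $v$ leaves the phase $f(|w|^2)$, where
\[
f(s)=\eta_0s^3+3\eta_1s^2+\frac{|\theta|^2}{\eta_0}s=\eta_0\Big(s+\frac{\eta_1}{\eta_0}\Big)^3+\frac{|\eta'|^2}{\eta_0}s+\text{const}.
\]

\textbf{Step I: The CM condition}\\
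Fix a point, and put $s=|w|^2$, $\ell=\eta_0s+\eta_1$ and $q=3\ell^2+|\eta'|^2$. The Schur complement of the $(v,z)$ block of the Hessian is $2f'(s)I+4f''(s)ww^T$. Since $\eta_0f'(s)=q$ and $f''(s)=6\ell$,
\[
|\det H(\eta)|=2^d|\eta_0|^{d_0}q^{k-1}|q+12s\ell\eta_0| .
\]
Let $\gamma<1/d_0$. Uniformly in $b\in\R$, we have
\[
\int_{-1}^1|\eta_0|^{-\gamma d_0}|1+b\eta_0|^{-\gamma}\,d\eta_0\lesssim1 .
\]
Indeed, the region $|1+b\eta_0|<1/2$ is empty unless $|b|\ge1/2$, and then it contributes $O(|b|^{\gamma d_0-1})$. In the coordinates $(\eta_0,\ell,\eta')$, it remains to integrate $q^{-k\gamma}$ near the origin of $\R^{m-1}$. This integral converges because $2k\gamma<m-1$. So (CM) holds at every point.

\textbf{Step II: A lower bound on every patch}\\
Put $y=(v,z)$. Any open patch contains a point $(w_0,y_0)$ with $w_0\ne0$. Take $a=a_1(w)a_2(y)$ supported in the patch and away from $w=0$, with $a_1,a_2\ge0$ and $a(w_0,y_0)>0$. Write $\xi=(\xi_w,\xi_v,\xi_z)$ and set
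\[
y^*(w)=\eta_0^{-1}\big(C(\theta)w+\xi_v/2,\ \xi_z/2\big),\qquad\widetilde\xi=\xi_w+C(\theta)^T\xi_v/\eta_0,\qquad s_0=-\eta_1/\eta_0 .
\]
For a small fixed $c>0$, consider the frequencies with
\[
R<\eta_0<2R,\quad\big|s_0-|w_0|^2\big|<c,\quad|\eta'|<R^{2/3},\quad|y^*(w_0)-y_0|<c,\quad|\widetilde\xi|<c .
\]
They form a set of measure $\approx R^{(2m+2)/3+d-k}$. On this set, stationary phase in $y$ and polar coordinates in $w$ give
\[
|F_a|=C\eta_0^{-(d-k)/2}\Big(\Big|\int e^{if(s)}A(s)\,ds\Big|+O(R^{-1})\Big),
\]
where $C>0$ and
\[
A(s)=s^{k/2-1}\int_{\mathbb S^{k-1}}e^{i\sqrt s\,\widetilde\xi\cdot\omega}a_1(\sqrt s\,\omega)\,a_2\big(y^*(\sqrt s\,\omega)\big)\,d\omega .
\]
The functions $A$ lie in a bounded subset of $C_c^\infty$. If $c$ is small, then $\operatorname{Re}A(s_0)\gtrsim1$.

Substitute $s=s_0+\eta_0^{-1/3}t$. Up to a constant, the phase becomes $t^3+\beta t$ with $\beta=|\eta'|^2\eta_0^{-4/3}\in[0,1]$. The range $|t|>L$ contributes $O(L^{-2})$ to the $t$-integral, by one integration by parts. Hence, uniformly as $R\to\infty$,
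\[
\eta_0^{1/3}\Big|\int e^{if}A\,ds\Big|=|A(s_0)|\,\Big|\int e^{i(t^3+\beta t)}dt\Big|+o(1)\gtrsim1,
\]
because the Airy function is positive on $[0,\infty)$. Thus $|F_a|\gtrsim R^{-(d-k)/2-1/3}$ on our set. It follows that $F_a\notin L^p$ for
\[
p\le p_1:=2+\frac{4m}{3(d-k)+2}.
\]
By \eqref{e:patch}, $p_c(M)\ge\min\{p_1,2n/(d-1)\}$. The inequality $p_1>2n/d$ is equivalent to $d<3k-2$, which is our assumption $d_0<k-2$. For $(m,k)=(9,8)$ we get $d=18$, $n=27$ and $p_1=25/8<54/17$.
\end{proof}

\subsection{Exceptional submanifolds and smooth manifolds}
The next construction uses a family of pencils that becomes less singular over $\R$ at a special parameter. Varchenko's example \cite{Va} shows a similar failure of semicontinuity for oscillatory integrals.

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Let $h:\R^{16}\to\R^9$ be the quadratic Hopf map. For $\eta'\in\R^9$, the form $\eta'\cdot h$ has eigenvalues $\pm|\eta'|$, each of multiplicity $8$. Let $\Sigma\subset\R^{25}$ be the graph of $h$. Smooth densities on $\Sigma$ have Fourier decay $|\zeta|^{-8}$. Together with \cite{AN}, this shows that $\Sigma$ carries $L^p$ exactly when $p>25/8$. Smooth densities on the paraboloid $\Pi\subset\R^3$ have transforms in $L^p$ for $p>3$.

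For $e\in\{0,2\}$ and real $g\in C^\infty(\R)$, let $M$ be the graph over $(w,v,z,s)\in\R^{16}\times\R^2\times\R^e\times\R$ of
\[
\Phi=\big(h(w),\ |v|^2+g(t)|w|^2\big),\qquad t=s-|z|^2 .
\]
We claim that
\begin{equation}\label{e:claim}
u\in L^p,\quad \supp\widehat u\subseteq M,\quad 2\le p\le2+\frac{18}{12+e}\quad\Longrightarrow\quad\supp\widehat u\subseteq\{g(t)=0\}.
\end{equation}
Suppose not. The tangential reduction gives $\nu$ with $F_\nu\in L^p$, and $a\in C_c^\infty(\{g(t)\ne0\})$ with $\langle\nu,a\rangle\ne0$. Choose $\phi\in C_c^\infty(\R)$ whose integer translates sum to $1$, and put $a_j=a\,\phi(Rt-j)$ and $t_j=j/R$. There are $O(R)$ nonzero terms. For these and large $R$, the sets
\[
D_j=\{(\eta',\eta_0):R<\eta_0<2R,\ \big||\eta'|-|g(t_j)|\eta_0\big|<1\}
\]
have measure $\approx R^9$. Write $a_je^{-i\eta\cdot\Phi}=\int c_j(\xi,\eta)e^{i\xi\cdot x}d\xi$. Then
\[
\langle\nu,a\rangle=\int\Psi F_\nu,\qquad\Psi(\xi,\eta)=\sum_j|D_j|^{-1}1_{D_j}(\eta)c_j(\xi,\eta).
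\]
The supports of the $a_j$ have bounded overlap, so Plancherel's theorem gives $\|\Psi\|_2^2\lesssim R^{-9}$.

For $\eta\in D_j$, the form $\eta'\cdot h(w)+\eta_0(|v|^2+g(t_j)|w|^2)$ has eight bounded eigenvalues, and its other ten are $O(R)$. On $\supp a$, the remaining factor $\phi(Rt-j)e^{-i\eta_0(g(t)-g(t_j))|w|^2}$ equals $\Theta(Rt-j,w)$, with $\Theta$ in a bounded subset of $C_c^\infty$. By Fourier inversion, it is a superposition of modulations of $e^{-i\varsigma R|z|^2}$, with weights that decay rapidly in $\varsigma$. So \eqref{e:gauss} gives $\|c_j(\cdot,\eta)\|_1\lesssim R^{5+e/2}$, and $\|\Psi\|_1\lesssim R^{6+e/2}$. Therefore
\[
\|\Psi\|_{p'}\lesssim R^{(6+e/2)(1-2/p)-9/p}\le1 .
\]
Hence $|\langle\nu,a\rangle|\lesssim\|F_\nu\|_{L^p(|\zeta|>R)}\to0$. This proves \eqref{e:claim}.

If a product of closed sets carries $L^p$, then so does each factor, as one sees by integrating $u$ against a Schwartz function of the other variables. The converse follows by taking tensor products. Both operations preserve the property that $\widehat u$ is a finite measure.

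For (i), take $e=2$ and $g(t)=t$. The hypersurface $\{t=0\}$ of $M$ is $\Sigma\times\Pi\times\Pi$, so \eqref{e:claim} gives both assertions. For (ii), take $e=0$ and let $g$ vanish exactly on $K$. Then $\{g(t)=0\}=\Sigma\times\Pi\times K$, and the assertion follows in the same way.

Finally, take for $K$ a short piece of the set in \cite[Theorem~2]{LO}. For distributions on a short arc, the $\ell^p$ and $L^p(\R)$ conditions are equivalent, so $M_K$ exhibits the Piatetski-Shapiro phenomenon. If instead $K$ is a Salem set of dimension $\alpha$, then $p_c(K)=2/\alpha$ by the theorems of Beurling and Salem \cite{KS}. So $p_c(M_K)$ can be any number in $(25/8,7/2)$.
\end{proof}

\section{$L^p$ Uniqueness of PDE}\label{s:pde}
\begin{proof}[Proof of Theorem~\ref{t:PDE}]
Every tempered solution has Fourier support in $Z$. Conversely, a measure $\mu$ on $Z$ satisfies $P\mu=0$, so its inverse Fourier transform is a solution. The zero sets of nonzero polynomials of bounded degree form a subanalytic family of sets with empty interior. All assertions now follow from Theorem~\ref{t:tau}.
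\end{proof}

\begin{remark}
The same proof applies to systems $P_1(D)u=\dots=P_k(D)u=0$. Our growth hypothesis is imposed along all large radii. The criteria of \cite{Ho,De} need it only along a sequence, and we do not prove that refinement at the sharp exponent.
\end{remark}

\section{Proofs of Theorems}\label{s:proofs}
We say that a nonempty analytic submanifold $N$ has \emph{type} $\tau$ if every smooth density $\mu$ on $N$ satisfies
\[
\|\widehat\mu\|_{L^p(\Lambda(R))}=O(R^{\tau(p)+\eps})\qquad\text{for all }2\le p<\infty,\ \eps>0 .
\]
A point has type $n/p$. If $\dim N<n$, then
\begin{equation}\label{e:low}
\tau(p)\ge-n/2,
\end{equation}
since otherwise H\"older's inequality would put $\widehat\mu$ in $L^2$. Both main theorems follow from one statement about families.

\begin{proposition}\label{p:main}
Let $(X_\theta)$ be a subanalytic family of subsets of $\R^n$ of dimension at most $d<n$. There is a finite set $\mathcal T$ of functions, each a maximum of finitely many functions $A/p-B$ with $A,B\in\mathbb Q$, with the following property. Suppose that $T\ne0$ is compactly supported in some $X_\theta$, that $2\le p<\infty$ and $|\sigma|\le n$, and that $\|\widehat T\|_{p,R}=o(R^\sigma)$. Then $X_\theta$ contains a submanifold of some type $\tau\in\mathcal T$ with $\tau(p)<\sigma$.
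\end{proposition}

\subsection{Proof of Proposition~\ref{p:main}}
We first describe the argument. Suppose that no small bump on a top-dimensional cell has a transform that is small enough. For each bump, we weight its transform on a region where it is large, and obtain a test function whose pairing with $T$ is small. We then average over the centers of the bumps. The averages converge weakly to a positive function. They are also constructible, and this forces convergence in $C^{2n}$ away from a set of smaller dimension. So $T$ is locally supported on that set, and we conclude by induction on $d$.

\medskip
\noindent\textbf{Step I: Reduction to graphs}\\
Decompose the family into analytic cells. Let $X'_\theta$ consist of the points of $X_\theta$ that lie in a cell of dimension less than $d$ or in the frontier of a cell. These sets form a subanalytic family of dimension less than $d$, and they are empty if $d=0$. If $\supp T\subseteq X_\theta'$, we use the induction hypothesis. Otherwise $X_\theta$ is an analytic graph near some point of $\supp T$.

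We permute coordinates, translate and dilate, and adjoin these choices to the parameter $\theta$. It is then enough to consider a subanalytic family of maps $\Phi_\theta$ on $\overline B_2\subset\R^d$, each analytic near $\overline B_2$, with $\Gamma_\theta(\overline B_2)\subseteq X_\theta$. After a cutoff and the tangential reduction, we have
\[
0\ne\nu,\qquad\supp\nu\Subset B_1,\qquad\|F_\nu\|_{p,R}=o(R^\sigma).
\]
If $d=0$, then $|F_\nu|$ is a positive constant. So $\sigma>n/p$, and a point is the required submanifold. Assume now that $d\ge1$, and hence $n\ge2$.

For $x\in B_1$ and $0<r<1$, put $\lambda=(\theta,x,r)$ and
\[
a_\lambda(y)=\big(1-|y-x|^2/r^2\big)_+^{4n},\qquad\chi(t)=\frac{t^{4n}e^{-t}}{(4n)!},\qquad\kappa(s)=\int_0^\infty e^{its}\chi(t)\,dt=(1-is)^{-4n-1}.
\]
Define the radial energy
\begin{equation}\label{e:energy}
\E_\lambda(\zeta)=\int_0^\infty|F_{a_\lambda}(t\zeta)|^2\chi(t)\,dt=\iint\kappa\big(\zeta\cdot(\Gamma(y)-\Gamma(y'))\big)a_\lambda(y)a_\lambda(y')\,dy\,dy' .
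\end{equation}
It is bounded and nonnegative, and by (S2) it is constructible in $(\lambda,\zeta)$. Lemma~\ref{l:test} attaches to it sets $\Omega^i_{\lambda,R}$, constants $C_\lambda$, and a function
\[
\tau_\lambda(p)=\max_i\big(A_i/p-B_i(\lambda)\big).
\]

By Lemmas~\ref{l:energy} and~\ref{l:test}(c), $\langle\zeta\rangle^{-s}F_{a_\lambda}\in L^p$ for all $s>\tau_\lambda(p)$. This property survives multiplication of $a_\lambda$ by a test function. Since $a_\lambda$ is smooth and positive on the open ball $B(x,r)$, the graph over this ball has type $\tau_\lambda$. By \eqref{e:low}, terms with $B_i(\lambda)>|A_i|+n$ never attain the maximum. The remaining $B_i(\lambda)$ lie in a fixed finite set, so only finitely many functions $\tau_\lambda$ occur. We put them in $\mathcal T$.

If $\tau_\lambda(p)<\sigma$ for some $(x,r)$, we are done. So we assume that
\begin{equation}\label{e:bad}
\tau_{(\theta,x,r)}(p)\ge\sigma\qquad\text{for all }x\in B_1,\ 0<r<1 .
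\end{equation}

\medskip
\noindent\textbf{Step II: A family of quadratic forms}\\
Put
\[
\omega_\lambda=C_\lambda^{-4n}\sum_ic_i1_{\Omega^i_{\lambda,R}},\qquad c_i=R^{-A_i(1-2/p)-2\sigma},\qquad\rho(\xi)=\prod_{l=1}^d(1+\xi_l^2)^{-4n}.
\]
Define the positive semidefinite Hermitian form
\[
Q_\lambda(f,f')=\int_{\R^d}\int_0^\infty\int_{\R^n}(F_f\overline{F_{f'}})(t\zeta+\xi/r)\,\omega_\lambda(\zeta)\chi(t)\rho(\xi)\,d\zeta\,dt\,d\xi .
\]
Write $Q_\lambda(f)=Q_\lambda(f,f)$ and $q(x)=Q_\lambda(a_\lambda)$. We record three properties.

First, by Lemma~\ref{l:test}(a), we have $W_R\ge C_\lambda^{-n-1}$ on $\Omega^i_{\lambda,R}$ and $|\Omega^i_{\lambda,R}|\le C_\lambda R^{A_i}$. H\"older's inequality gives $\int|F|^2\omega_\lambda\lesssim R^{-2\sigma}\|F\|_{p,R}^2$, uniformly in $\lambda$. We apply \eqref{e:mod} and integrate against $\chi$ and $\rho$ to obtain
\begin{equation}\label{e:Qup}
Q_\lambda(f)\lesssim_rR^{-2\sigma}\|F_f\|_{p,R}^2,
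\end{equation}
uniformly in $x$ and $R$.

Second, fix $\phi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Then $a_\lambda=a_\lambda\phi((\cdot-x)/r)$. Fourier inversion and the Cauchy--Schwarz inequality give
\[
|F_{a_\lambda}(\zeta)|^2\lesssim\int|F_{a_\lambda}(\zeta+\xi/r)|^2\rho(\xi)\,d\xi .
\]
Hence $q(x)\gtrsim\int\E_\lambda\omega_\lambda$. By Lemma~\ref{l:test}(b), this is $\gtrsim_\lambda R^{2(\tau_\lambda(p)-\sigma)}$ for large $R$. So \eqref{e:bad} yields
\begin{equation}\label{e:Qlow}
\liminf_{R\to\infty}q(x)>0\qquad\text{for each fixed }x,r .
\end{equation}

Third, $\rho(\xi-\xi')\lesssim\langle\xi'\rangle^{8nd}\rho(\xi)$, and so $Q_\lambda(e^{i\xi'\cdot y/r}a_\lambda)\lesssim\langle\xi'\rangle^{8nd}q(x)$. Let $g\in C_c^\infty(B_1)$. The functions $z\mapsto r^{-1}(g(x+rz)-g(x))\phi(z)$ lie in a bounded subset of $C_c^\infty$. Expanding them in Fourier integrals gives
\begin{equation}\label{e:Qmod}
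Q_\lambda\big((g-g(x))a_\lambda\big)\lesssim_gr^2q(x),
\end{equation}
uniformly in $x$, $r$ and $R$.

\medskip
\noindent\textbf{Step III: The averaged test function}\\
Define
\[
\beta(y)=\int_{B_1}\!\iint a_\lambda(y)a_\lambda(y')\,\widehat\rho\Big(\frac{y-y'}r\Big)\kappa\big(\zeta\cdot(\Gamma(y)-\Gamma(y'))\big)\omega_\lambda(\zeta)\,d\zeta\,dy'\,dx,
\]
and let $b=\operatorname{Re}\beta$. Integrating the same integrand in $y$ instead of $x$ gives $q(x)$.

The function $\widehat\rho(y)$ is a product of factors $e^{-|y_l|}$ and polynomials in $|y_l|$, so it is subanalytic on $\overline B_2$. Regard the $c_i$ as free positive parameters. Then (S2) shows that $q$ and $b$ belong to constructible families with parameters $(\theta,r,R,(c_i))$. These families do not depend on $p$, $\sigma$ or $\nu$.

For fixed $R$, Lemma~\ref{l:test}(a) bounds $\int\langle\zeta\rangle^{2n}\omega_\lambda$ uniformly in $x$. After inserting the integral formulas for $\kappa$ and $\widehat\rho$, the integral defining $\beta$ therefore converges absolutely in $C^{2n}$. Thus, for every distribution $f$ of order at most $2n$ with compact support in $B_1$,
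\begin{equation}\label{e:pair}
\langle f,\beta\rangle=\int_{B_1}Q_\lambda(a_\lambda f,a_\lambda)\,dx .
\end{equation}
Let $g\in C_c^\infty(B_1)$ be real, and put $S=\{x\in B_1:\dist(x,\supp g)<r\}$. Take $f=g$ in \eqref{e:pair}. The Cauchy--Schwarz inequality and \eqref{e:Qmod} give
\begin{equation}\label{e:weak}
\Big|\int gb-\int gq\Big|\lesssim_gr\int_Sq .
\end{equation}
Next take $f=g\nu$ and $f=g\bar\nu$, noting that $\|F_{\bar\nu}\|_{p,R}=\|F_\nu\|_{p,R}$. By \eqref{e:Qup} and \eqref{e:mult},
\begin{equation}\label{e:small}
|\langle\nu,gb\rangle|\lesssim_g\epsilon(r,R)\int_Sq^{1/2},\qquad\epsilon(r,R)=C(r)R^{-\sigma}\|F_\nu\|_{p,R}.
\end{equation}
For fixed $r$, we have $\epsilon(r,R)\to0$ as $R\to\infty$.

\medskip
\noindent\textbf{Step IV: Compactness and conclusion}\\
Let $r_j\to0$, and enumerate the balls $U_1,U_2,\dots$ in $B_1$ with rational centers and radii. By \eqref{e:Qlow} and Fatou's lemma, we can choose $R_j$ so that the corresponding $q_j$, $b_j$ and $\epsilon_j$ satisfy
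\begin{equation}\label{e:diag}
\int_{U_i}q_j>j\epsilon_j^2\qquad(i\le j).
\end{equation}
Let $\Y$ be the union of the two families that Lemma~\ref{l:normal} gives for $q$ and $b$, with $K=2n$.

Suppose first that $\emptyset\ne U\cap\supp\nu\subseteq Y$ for some open ball $U$ and some $Y\in\Y$. Then a nonzero cutoff of $\Gamma_*\nu$ is supported in $\Gamma_\theta(Y)$. These sets form a fixed subanalytic family of dimension less than $d$. The induction hypothesis applies, and adds finitely many functions to $\mathcal T$.

Suppose instead that there are no such $U$ and $Y$. Apply Lemma~\ref{l:normal} with $E=\supp\nu$, first to $q_j$ and then to $b_j$. By \eqref{e:diag}, the $q_j$ do not vanish identically on any fixed ball for large $j$. We obtain a subsequence, a ball $U$ centered in $\supp\nu$, and numbers $m_j>0$ such that $q_j/m_j\to q_\infty>0$ uniformly on $U$. Moreover, either $b_j=0$ on $U$ for all $j$, or suitable multiples of $b_j$ converge in $C^{2n}(\overline U)$ to a positive function.

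By \eqref{e:weak}, $b_j/m_j\to q_\infty$ as distributions on $U$. This excludes the first alternative, and it shows that $b_j/m_j\to q_\infty$ in $C^{2n}(\overline U)$. By \eqref{e:diag}, $\epsilon_j^2=o(m_j)$. Hence \eqref{e:small} gives, for real $g\in C_c^\infty(U)$,
\[
|\langle\nu,gq_\infty\rangle|=\lim_jm_j^{-1}|\langle\nu,gb_j\rangle|\lesssim_g\lim_j\epsilon_jm_j^{-1/2}=0 .
\]
Since $\nu$ has order at most $2n$ and $q_\infty$ is a positive $C^{2n}$ function, $\nu$ vanishes on $U$. But the center of $U$ lies in $\supp\nu$. This contradiction completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:main}}
If $\sigma>n$, take $N$ to be a point. If $|\sigma|\le n$, cut off $\widehat u$ near a point of its support where $X$ is subanalytic, and apply Proposition~\ref{p:main}. If $\sigma<-n$, the hypothesis also holds with $\sigma=-n$. The proposition then contradicts \eqref{e:low}, so this case does not occur. \qed

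\subsection{Proof of Theorem~\ref{t:tau}}
Take $\mathcal T$ from Proposition~\ref{p:main} for a family containing $X$, and adjoin the function $n/p$. Let $\tau_X$ be the minimum of those $\tau\in\mathcal T$ for which $X$ contains a submanifold of type $\tau$. It has the stated form, only finitely many such minima occur, and (ii) holds. By \eqref{e:low}, $|\tau_X(p)|\le n$. So (i) follows from the proposition, applied to a cutoff of $\wid250hat u$ with $\sigma=\tau_X(p)$.

By (i) and (ii), $X$ carries $L^p$ if and only if $\tau_X(p)<0$. This set of $p$ is open and does not contain $2$. It is also closed upward, because $\widehat\mu$ is bounded. So it is empty or equals $(p_c(X),\infty)$. In the second case, $p_c(X)$ is the zero of a nonconstant function $A/p-B$ with rational coefficients. \qed

\section{Proofs of Lemmas}\label{s:lem}
We keep the notation of Section~\ref{s:proofs}. The first lemma is a variant of the stationary set estimate of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. We use their monotonicity argument, with a kernel that retains the cancellation.

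\begin{lemma}[Radial energy]\label{l:energy}
We have $|F_{a_\lambda}(\zeta)|^2\lesssim\E_\lambda(\zeta)$, uniformly in $\zeta$.
\end{lemma}

\begin{proof}
Put
\[
G(s)=\int\kappa(\zeta\cdot\Gamma(y)-s)a_\lambda(y)\,dy=\int_0^\infty e^{-its}F_{a_\lambda}(t\zeta)\chi(t)\,dt .
\]
Since $\int\chi=1$, we have $|G|^2\le\E_\lambda(\zeta)$. By (S2), the real and imaginary parts of $G$ have boundedly many intervals of monotonicity. Hence $\int|G'|\lesssim\E_\lambda(\zeta)^{1/2}$. Fourier inversion at $t=1$ and an integration by parts give
\[
2\pi\chi(1)|F_{a_\lambda}(\zeta)|=\Big|\int G(s)e^{is}\,ds\Big|\le\int|G'| .\qedhere
\]
\end{proof}

The next lemma follows the approach of Cluckers and Miller \cite{ClMi2} to Lebesgue classes. We need the additional fact that non-integrability is detected by subanalytic sets, with no logarithmic loss.

\begin{lemma}[Test sets]\label{l:test}
Let $\E_\lambda$ be a constructible family of bounded nonnegative functions on $\R^n$. There are finitely many rationals $A_i$, subanalytic families of sets $\Omega^i_{\lambda,R}$ $(R\ge1)$, a subanalytic function $C_\lambda\ge1$, an integer $N\ge1$, and numbers $B_i(\lambda)\in N^{-1}\mathbb Z_{\ge0}\cup\{\infty\}$ such that:
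\begin{enumerate}
\item[(a)] $C_\lambda^{-1}R\le\langle\zeta\rangle\le C_\lambda R$ on $\Omega^i_{\lambda,R}$, and $|\Omega^i_{\lambda,R}|\le C_\lambda R^{A_i}$;
\item[(b)] if $B_i(\lambda)<\infty$, then $\int_{\Omega^i_{\lambda,R}}\E_\lambda\gtrsim_\lambda R^{A_i-2B_i(\lambda)}$ for all sufficiently large $R$;
\item[(c)] $\langle\zeta\rangle^{-s}\E_\lambda^{1/2}\in L^p$ whenever $2\le p<\infty$ and $s>\max_i(A_i/p-B_i(\lambda))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (S4) to $\langle\zeta\rangle$ and to the subanalytic functions in a representation of $\E$. Fix a piece with open fibers, and fix $\lambda$ with nonempty fiber. With constants depending on $\lambda$,
\[
\langle\pi_\lambda\rangle\approx z^{-e},\qquad|\det D\pi_\lambda|\approx z^J,\qquad\E_\lambda\circ\pi_\lambda=(z_1\cdots z_l)^{-L}\sum_\beta f_\beta(v,z)(\log z)^\beta .
\]
Here $e,J\in\mathbb Z^l$ and $L\in\mathbb Z$ do not depend on $\lambda$, and the $f_\beta$ are analytic near $\overline{V_\lambda}\times[0,1]^l$. Since $\langle\zeta\rangle\ge1$, all $e_i\ge0$.

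Let $\alpha_i+L$ be the least order of vanishing of the $f_\beta$ along $z_i=0$. If all $f_\beta$ vanish identically, put $\alpha_i=\infty$; such a piece contributes nothing. Taylor's formula in each variable gives
\begin{equation}\label{e:upper}
\E_\lambda\circ\pi_\lambda\lesssim z^\alpha\prod_i(1+|\log z_i|)^C .
\end{equation}

Fix $i$, and let $z'$ denote the other $z$-coordinates. For $z'\in(1/2,1)^{l-1}$ and $z_i\to0$,
\[
\E_\lambda\circ\pi_\lambda=z_i^{\alpha_i}\Big(\sum_jg_j(v,z')(\log z_i)^j+O(z_i^{1/2})\Big).
\]
The $g_j$ do not all vanish there. Otherwise they would vanish for all $z'\in(0,1)^{l-1}$, by analyticity. But the monomials in $\log z'$ are linearly independent over functions analytic near $z'=0$, as one sees by continuing around each coordinate hyperplane. This would contradict the definition of $\alpha_i$. Using the largest $j$ with $g_j\not\equiv0$, we find a nonempty open set of $(v,z')$ on which
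\begin{equation}\label{e:lower}
\E_\lambda\circ\pi_\lambda\gtrsim z_i^{\alpha_i}\qquad\text{for small }z_i .
\end{equation}
As $\E_\lambda$ is bounded, $\alpha_i\ge0$.

Our index set consists of the pairs formed by a piece and a coordinate with $e_i>0$. For such a pair, put $A_i=-(J_i+1)/e_i$, $B_i=\alpha_i/(2e_i)$, and
\[
\Omega^i_{\lambda,R}=\pi_\lambda\big\{(v,z):\tfrac12R^{-1/e_i}<z_i<R^{-1/e_i},\ z'\in(\tfrac12,1)^{l-1}\big\}.
\]
If the fiber is empty, put $\Omega^i_{\lambda,R}=\emptyset$ and $B_i=\infty$.

On this set $\langle\zeta\rangle\approx R$, and $|\det D\pi_\lambda|\lesssim R^{-J_i/e_i}$ on its preimage. The best constants in these bounds, taken over all $R\ge1$, are finite subanalytic functions of $\lambda$. This gives (a). Part (b) follows from \eqref{e:lower}.

For (c), by \eqref{e:upper} it suffices to check that $spe_i+\alpha_ip/2+J_i>-1$ for every coordinate $i$. If $e_i>0$, this is the assumption on $s$. If $e_i=0$, the region $z'\in(1/2,1)^{l-1}$ has bounded image under the injective map $\pi_\lambda$. So $J_i>-1$, and the inequality holds again.
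\end{proof}

Our last lemma is the compactness statement used in Step IV. Gradient bounds such as \eqref{e:grad} are familiar in polynomially bounded structures, and we include a proof.

\begin{lemma}[Normal families]\label{l:normal}
Let $f_\lambda$ be a constructible family of real functions on $B_1\subset\R^d$, and let $K\ge1$. There is a subanalytic family $\Y$ of subsets of $\overline B_1$, of dimension less than $d$, with the following property.

Let $E\subset B_1$ be a set of which no nonempty relatively open subset lies in a member of $\Y$. Let $f_j$ be a sequence from the family, and let $U_0\subseteq B_1$ be an open ball meeting $E$. Then there are a subsequence and a ball $U\subseteq U_0$, centered at some $y_0\in E$, such that either $f_j=0$ on $U$ for all $j$, or $f_j/f_j(y_0)$ converges in $C^K(\overline U)$ to a positive function.
\end{lemma}

\begin{proof}
Assume first that the family is subanalytic. Consider the points of $B_1$ near which $f_\lambda$ is $C^{K+2}$ and each of
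\[
g,\qquad\partial_ig,\qquad g\,\partial_i^2g-(\partial_ig)^2\qquad(g=\partial^\alpha f_\lambda,\ |\alpha|\le K,\ 1\le i\le d)
\]
has constant sign in $\{-,0,+\}$. Let $Z_\lambda$ be the complement of this set in $\overline B_1$. By (S1), the $Z_\lambda$ form a subanalytic family of compact sets of dimension less than $d$. We claim that, uniformly in $\lambda$,
\begin{equation}\label{e:grad}
|\partial_ig(y)|\lesssim|g(y)|/\dist(y,Z_\lambda)\qquad(y\notin Z_\lambda).
\end{equation}

For $L>0$, consider all $\lambda$ and all nondegenerate segments $[y,y']$ in the $i$th direction that avoid $Z_\lambda$, and on which $g\ne0$ and $|\partial_ig/g|\ge L/|y-y'|$. Let $\varphi(L)$ be the infimum of $\max\{g(y)/g(y'),g(y')/g(y)\}$ over these. The function $\varphi$ is subanalytic, and $\varphi(L)\ge e^L$ wherever it is defined. By polynomial boundedness, no such segment exists for some $L=L_0$.

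Now let $\delta=\dist(y,Z_\lambda)$. On $B(y,\delta)$, either $g\equiv0$, or $\partial_ig/g$ has constant sign and is monotone in the $i$th variable. In the second case, its modulus is at least its value at $y$ along a segment of length $\delta/2$. So that value is less than $2L_0/\delta$. This proves \eqref{e:grad}. By iteration,
\[
|\partial^\alpha f_\lambda|\lesssim\dist(\cdot,Z_\lambda)^{-|\alpha|}|f_\lambda|\qquad(|\alpha|\le K+1).
\]

Let $\Y$ be the family of Hausdorff limits of the $Z_\lambda$, given by (S3). Pass to a subsequence with $Z_j\to Y\in\Y$. Choose $y_0\in E\cap U_0\setminus Y$, and a small ball $U$ about $y_0$ that stays at a positive distance from $Z_j$ for large $j$. On $U$, each such $f_j$ vanishes identically or nowhere. In the second case, $|\nabla\log|f_j||\lesssim1$ and $f_j/f_j(y_0)$ is bounded in $C^{K+1}$. The Arzel\`a--Ascoli theorem gives the conclusion.

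For a constructible family, write $f=\sum_\beta g_\beta\prod_l(\log h_l)^{\beta_l}$ with $g_\beta$ and $h_l>0$ subanalytic. Let $\log^*$ equal $\log$ on $[1/2,2]$ and $0$ elsewhere. With new parameters $c_l>0$ and $t_l\in\R$, the functions
\[
f^*=\sum_\beta g_\beta\prod_l\big(t_l+\log^*(h_l/c_l)\big)^{\beta_l}
\]
form a subanalytic family. Let $\Y$ be the union of the families obtained above for the $h_l$ and for $f^*$.

Apply the subanalytic case to each $h_l$ in turn, and shrink the ball. We obtain a subsequence and a ball centered at some $y_1\in E$, on which $h_{l,j}/h_{l,j}(y_1)\in[1/2,2]$ for all $l$ and $j$. On this ball $f_j=f_j^*$, with $c_l=h_{l,j}(y_1)$ and $t_l=\log c_l$. One more application, to the sequence $f_j^*$, finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976).
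\bibitem{AN} M. L. Agranovsky and E. K. Narayanan, \emph{$L^p$-integrability, supports of Fourier transforms and uniqueness for convolution equations}, J. Fourier Anal. Appl. 10 (2004).
\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.
\bibitem{BS} C. Bi and R. Sun, \emph{$L^p$ integrability of functions with Fourier support on high codimension manifolds}, arXiv:2610.39739.
\bibitem{CP} T.-T. Cao and M.-Q. Pham, \emph{Weak $L^p$ integrability of functions with Fourier support in fractal subsets of finite-type manifolds}, arXiv:2611.39289.
\bibitem{Ch} M. Christ, \emph{Restriction of the Fourier transform to submanifolds of low codimension}, Ph.D. thesis, University of Chicago, 1982.
\bibitem{ClMi1} R. Cluckers and D. J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011).
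\bibitem{ClMi2} R. Cluckers and D. J. Miller, \emph{Lebesgue classes and preparation of real constructible functions}, J. Funct. Anal. 264 (2013); arXiv:1209.3439.
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000).
\bibitem{De} S. Deodhar, \emph{$L^p$ integrability and spectral complexity of manifolds with higher codimension}, arXiv:2611.15970.
\bibitem{DI} S. Deodhar and A. Iosevich, \emph{Spectral synthesis with the complexity parameter}, arXiv:2603.25998.
\bibitem{vdD} L. van den Dries, \emph{Limit sets in o-minimal structures}, in: O-minimal Structures, Proceedings of the RAAG Summer School Lisbon 2003 (2005), 172--215.
\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. 140 (1994).
\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).
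\bibitem{Guo} K. Guo, \emph{On the $p$-thin problem for hypersurfaces of $\R^n$ with zero Gaussian curvature}, Canad. Math. Bull. 36 (1993).
\bibitem{GIZZ} S. Guo, A. Iosevich, R. Zhang and P. Zorin-Kranich, \emph{$L^p$ integrability of functions with Fourier support on a smooth space curve}, arXiv:2311.11529.
\bibitem{Ho} L. H\"ormander, \emph{Lower bounds at infinity for solutions of differential equations with constant coefficients}, Israel J. Math. 16 (1973).
\bibitem{KS} J.-P. Kahane and R. Salem, \emph{Ensembles parfaits et s\'eries trigonom\'etriques}, 2nd ed., Hermann, 1994.
\bibitem{LO} N. Lev and A. Olevskii, \emph{Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon}, Ann. of Math. 174 (2011); arXiv:0908.0447.
\bibitem{LS} J.-M. Lion and P. Speissegger, \emph{A geometric proof of the definability of Hausdorff limits}, Selecta Math. 10 (2004), 377--390.
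\bibitem{Mo} G. Mockenhaupt, \emph{Bounds in Lebesgue spaces of oscillatory integral operators}, Habilitationsschrift, Siegen, 1996.
\bibitem{Pr} E. Prestini, \emph{Restriction theorems for the Fourier transform to some manifolds in $\R^n$}, Proc. Sympos. Pure Math. 35 (1979).
\bibitem{Va} A. N. Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. 10 (1976).
\end{thebibliography}
\end{document}
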